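# The future can be closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grant, Kunzinger, Sämann and Steinbauer showed that chronological futures of a Hölder continuous Lorentzian metric need not be open. We show that the distinction between chronological and causal futures can disappear altogether. For every modulus of continuity ω that fails Osgood's condition, every smooth spacetime metric, in any dimension, is a $C^{0,\omega}$-limit of metrics with $I^\pm(p)\cup\{p\}=J^\pm(p)$ for all $p$. In the globally hyperbolic case all these sets are closed, and no point has an open future or past. The regularity is optimal, since Osgood continuous metrics are causally plain.

## 1. Introduction

A *spacetime* is a connected smooth manifold of dimension $n\ge2$ with a continuous time-oriented Lorentzian metric. As in [CG, GKSS], a *causal* (*timelike*) curve is a locally Lipschitz curve whose velocity is future-directed causal (timelike) almost everywhere. Such curves in an open set $U$ define $I^\pm(p,U)$ and $J^\pm(p,U)$, with the convention $p\in J^\pm(p,U)$.

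Piecewise $C^1$ curves that are timelike everywhere define open sets $\check I^\pm(p,U)$. These are the unions of the chronological futures (pasts) of the smooth metrics $\check g\prec g$, that is, those with strictly narrower cones [GKSS, Lemma 2.7]. A spacetime is *causally plain* if each $p$ has a cylindrical coordinate neighbourhood $U$ with $\partial\check I^\pm(p,U)=\partial J^\pm(p,U)$. It has the *push-up property* if every neighbourhood of a compact causal curve of positive length contains a timelike curve with the same endpoints.

### Previous results

- Chruściel and Grant [CG, Cor. 1.17] proved that Lipschitz metrics are causally plain, and gave Hölder metrics for which push-up fails. Minguzzi [M] extended the positive result to Lipschitz cone structures.
- Grant, Kunzinger, Sämann and Steinbauer proved that causally plain spacetimes satisfy $I^\pm=\check I^\pm$ and push-up, and characterised these two properties separately [GKSS, Thms. 2.12, 2.15, Cor. 2.16]. For each $\alpha<1$ they constructed two-dimensional $C^{0,\alpha}$ metrics in which some chronological futures are not open.
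- García-Heveling and Soultanis [GS] showed that push-up can fail in a globally hyperbolic spacetime.
- Below Lipschitz regularity, causal plainness is known under additional hypotheses. Examples are warped products with one-dimensional base [AGKS], and $W^{1,p}$ metrics with curvature in $L^p$, $p>2n$ [KRSV].

Lipschitz continuity is usually described as the threshold for causality theory [KRSV, §4]. The counterexamples above are smooth off a few hypersurfaces, so their local causality is classical at almost every point.

### New results

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. It is *Osgood* if $\int_0^1ds/\omega(s)=\infty$. Put
$$[h]_\omega=\sup_{p\ne q}\frac{|h(p)-h(q)|}{\omega(|p-q|)},\qquad \|h\|_\omega=\sup|h|+[h]_\omega .$$
A tensor is $C^{0,\omega}$ if these norms are finite on closed coordinate cubes. A *fine $C^{0,\omega}$-neighbourhood* of $g_0$ is given by conditions $\|g-g_0\|_{\omega,Q_i}<\varepsilon_i$. Here $(Q_i)$ is a locally finite family of closed coordinate cubes whose interiors cover $M$, and the $\varepsilon_i$ are positive. The resulting topology does not depend on the family.

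**Theorem 1.** *Let ω be a non-Osgood modulus and $(M,g_0)$ a smooth spacetime of dimension $n\geq2$. Every fine $C^{0,\omega}$-neighbourhood of $g_0$ contains a metric $g$ with the following property.*

> **(T)** *Every neighbourhood of every compact causal curve contains a timelike curve with the same endpoints.*

Property (T) is push-up without the hypothesis of positive length.

**Corollary 2.** *Let $g$ be as in Theorem 1.*

1. *For every open $U$ and every $p\in U$, we have $I^\pm(p,U)\cup\{p\}=J^\pm(p,U)$. No causal curve is achronal, and distinct causally related points have positive time separation.*
2. *If $(U,g)$ is strongly causal, for instance if $U$ is a small coordinate neighbourhood, then for every $p\in U$ neither $I^+(p,U)$ nor $I^-(p,U)$ is open. In particular, interior bubbling in the sense of [GKSS], that is $I^\pm(p,U)\neq\check I^\pm(p,U)$, occurs at every point and at every scale.*
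3. *If $g_0$ is globally hyperbolic, $g$ can be chosen globally hyperbolic. Then, for every $p\in M$, the sets $I^\pm(p)\cup\{p\}$ are closed and the sets $I^\pm(p)$ are not open.*

The converse needs regularity in only one timelike direction.

**Theorem 3.** *Let $(M,g)$ be a spacetime, $X$ a smooth future-directed timelike vector field with local flow $\phi_s$, and ω an Osgood modulus. Suppose that on each compact set $|\phi_s^*g-g|\le C\omega(|s|)$ for small $|s|$. Then $(M,g)$ is causally plain. In particular, this holds for every $C^{0,\omega}$ metric.*

**Corollary 4.** *For each $n\ge2$ and each modulus ω, the following are equivalent.*

- (a) *ω is Osgood.*
- (b) *Every $n$-dimensional $C^{0,\omega}$ spacetime is causally plain.*
- (c) *In every $n$-dimensional $C^{0,\omega}$ spacetime all chronological futures are open.*
- (d) *Every globally hyperbolic $n$-dimensional $C^{0,\omega}$ spacetime has at least one point with open chronological future.*

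Thus all futures are open for the modulus $s\log(1/s)$. For $s\log^{1+\varepsilon}(1/s)$ it can happen that none is, although such metrics are $C^{0,\alpha}$ for all $\alpha<1$ simultaneously.

### Method

Theorem 3 is the deformation argument of [CG] combined with Osgood's criterion. The main work is Theorem 1.

We construct an arbitrarily small perturbation of Minkowski space in which a fixed fraction of *every* causal curve crossing a box can be made timelike. A Lipschitz potential first forces all nearly optimal curves into finitely many thin tubes (§3). In each tube we then place a periodic, stabilised version of the mechanism behind the examples of [GKSS] (§4). Stability allows the construction to be repeated on all scales (§5).

The passage between causal curves and mechanical action is Eisenhart's lift [E]. The repetition on all scales is in the spirit of the everywhere non-unique differential equations of Lavrentieff [L] and Hartman [H].

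## 2. Preliminaries and proof of Theorem 3

Let $\eta=-dt^2+|dx|^2$. Tensors are measured in operator norm, using coordinates or a background Riemannian metric. Suppose that, in a chart,
$$|g-\eta|\le\tfrac12, \tag{2.1}$$
with $\partial_t$ future-directed. Then the slices $t=\mathrm{const}$ are spacelike, and causal curves can be parametrised as $t\mapsto(t,x(t))$ with $|\dot x|\le2$ (cf. [GKSS, Lemma 2.8]). The *duration* of such a curve is its increment of $t$.

We use the standard limit curve argument in the following form.

**(LC)** *Let $g_j\to g$ uniformly on a compact set $K$, with all these metrics satisfying (2.1). Any sequence of $g_j$-causal curves in $K$ with durations bounded away from zero has a subsequence converging uniformly to a $g$-causal curve.*

Indeed, Arzelà–Ascoli gives a Lipschitz limit γ. Take a closed convex cone whose interior contains the future causal vectors of $g$ at $\gamma(t)$. For large $j$ it contains the velocities of the approximating curves near $t$. Hence it contains the difference quotients of γ near $t$.

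We also need an auxiliary modulus; compare [CK, Lemma 2.4].

**Lemma 2.1.** *If ω is not Osgood, there is a non-Osgood modulus σ with $\sigma(s)\le s^{9/10}$ and $\sigma(s)/\omega(s)\to0$ as $s\to0$.*

*Proof.* By concavity and the failure of Osgood's condition, $\omega(s)/s\to\infty$. Choose $s_k\downarrow0$ with $\int_0^{s_k}ds/\omega\le4^{-k}$, and set
$$\sigma_0(s)=\sum_{k\ge1}2^{-k}\min\{\omega(s),\ s\,\omega(s_k)/s_k\}.$$
This is a modulus, and $\sigma_0/\omega\to0$ by dominated convergence. On $[s_{k+1},s_k]$ we have $\sigma_0\ge2^{-k-1}\omega$, so $\sigma_0$ is not Osgood. Take $\sigma(s)=\min\{\sigma_0(s),s^{9/10}\}$. ∎

Treating small and large distances separately gives
$$\sup_j\,[h_j]_\sigma<\infty,\quad \sup|h_j|\to0\quad\Longrightarrow\quad\|h_j\|_\omega\to0. \tag{2.2}$$
We also use three elementary facts. Moduli are subadditive. On bounded sets a Lipschitz bound gives a bound on $[\cdot]_\sigma$. A sum of functions with disjoint supports, each with $[\cdot]_\sigma\le C$, has $[\cdot]_\sigma\le2C$.

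**Proof of Theorem 3.** Let $U$ be open and let $\gamma:[0,b]\to U$ be causal, parametrised by background arclength. By compactness, $g(\dot\gamma,X)\le-c<0$ almost everywhere.

For a constant $A>0$ fixed below, let $s$ solve $s'=A\omega(s)+\varepsilon$ with $s(0)=0$. Then $\int_0^{s(b)}d\xi/(A\omega(\xi)+\varepsilon)=b$. Osgood's condition therefore gives $s\to0$ and $s'\to0$ uniformly as $\varepsilon\to0$.

For small ε the curve $\gamma_\varepsilon=\phi_s(\gamma)$ lies in $U$ and satisfies $g(\dot\gamma_\varepsilon,X)<0$. Moreover
$$g(\dot\gamma_\varepsilon,\dot\gamma_\varepsilon)=(\phi_s^*g)(\dot\gamma+s'X,\dot\gamma+s'X)\le-2cs'+C'\omega(s),$$
where $C'$ is independent of $A$ and ε as long as $s'\le1$. With $A=C'/(2c)$ the right side equals $-2c\varepsilon$.

The metric $g$ is a uniform limit of smooth metrics $\check g\prec g$ [CG, Prop. 1.2], so $\gamma_\varepsilon$ is timelike for one of them. Hence $J^+(p,U)\subset\overline{\check I^+(p,U)}$, and the two sets $J^+(p,U)$ and $\check I^+(p,U)$ have the same closure.

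If $q$ is interior to $J^+(p,U)$, the open set $\check I^-(q,U)$ meets $J^+(p,U)$, and hence meets $\check I^+(p,U)$. Thus $q\in\check I^+(p,U)$. So the two sets also have the same interior, and therefore the same boundary. Pasts are treated in the same way.

A $C^{0,\omega}$ metric satisfies the hypothesis for every $X$, because $s\le C\omega(s)$ for small $s$. ∎

In §§3–5, ω is not Osgood and σ is as in Lemma 2.1.

## 3. A potential that confines near-minimisers

Fix $R\ge1$. A *path* is an $H^1$ map $z:[0,5]\to\mathbb R^{n-2}$ whose endpoints have all coordinates in $[-(R-1),R-1]$. For a bounded continuous potential $V\ge0$ put
$$\mathcal A_V(z)=\int_0^5\Big(\tfrac12|z'|^2+V(u,z(u))\Big)\,du .$$
Minimisers with given endpoints exist by the direct method. The *excess* $e_V(z)$ is $\mathcal A_V(z)$ minus the minimum for the same endpoints. Comparison with the affine path $\bar z$ having those endpoints gives
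$$\tfrac12\|z'-\bar z'\|_{L^2}^2\le e_V(z)+5\sup V. \tag{3.1}$$

**Proposition 3.1.** *For all small $D>0$ there exist a potential $V:\mathbb R\times\mathbb R^{n-2}\to[0,\infty)$, a finite set $\mathcal L$ of affine maps $\mathbb R\to\mathbb R^{n-2}$, a finite family $\mathcal T$ of disjoint compact intervals in $(2,3)$ of total length at least $\frac12$, and constants $\rho,C_1,\delta_0>0$, with the following properties.*

1. *$\sup V\le CD$ and $\operatorname{Lip}V\le C$, where $C$ depends only on $R$ and $n$.*
2. *The tubes $\{u\in T,\ |z-l(u)|\le2\rho\}$, for $T\in\mathcal T$ and $l\in\mathcal L$, are pairwise disjoint, and $V=0$ on them.*
3. *Suppose $0<\delta\le\delta_0$ and $e_V(z)\le\delta$. For each $T\in\mathcal T$ there is $l\in\mathcal L$ such that $|z-l|<\rho$ on $T$ and $|z-l|\le C_1\delta^{2/3}$ at both endpoints of $T$.*

It will be essential that the exponent $2/3$ exceeds $1/2$. For $n=2$ the proposition is trivial with $V=0$, so assume $n\ge3$.

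Let $D\le1$ and $\kappa=8(2R+1)$. Define $q(u)=\frac\kappa2u(1-u)$ on $[0,1]$, $q(u)=\frac\kappa2(u-4)(5-u)$ on $[4,5]$, and $q=0$ elsewhere. For scalar $z$ put
$$W(u,z)=5\kappa\,\min\{1,\operatorname{dist}(u,[2,3])\}\,\operatorname{dist}(z+q(u),D\mathbb Z).$$

**Lemma 3.2.** *There is a finite set $E\subset[0,1]\times\mathbb R$ met by the graph of every $z:[0,1]\to[-R,R]$ that minimises $\int_0^1(\frac12z'^2+W)\,du$ among all real $H^1$ functions with its endpoints.*

*Proof.* Put $w=z+q$. Since $q''=-\kappa$, integration by parts shows that $w$ minimises
$$\int\big(\tfrac12w'^2+P(w)\big)\,du,\qquad P(w)=\kappa\big(5\operatorname{dist}(w,D\mathbb Z)-w\big).$$
We have $w(0),w(1)\le R$ and $w_*:=\max w\ge w(\frac12)\ge R+1$. Choose $b\in D\mathbb Z$ with $b<w_*\le b+D$. Then $b\ge R$.

Let $I$ be a component of $\{w>b\}$ containing a maximum point, so that $w=b$ at both ends of $I$. Subtracting $b$ from $w$ changes $P$ by a constant, so we may take $b=0$. Then
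$$P(w)=4\kappa w\ \text{ on }[0,D/2],\qquad P(w)=\kappa(5D-6w)\ge-\kappa D\ \text{ on }[D/2,D].$$
Comparison with the constant $0$ gives
$$\int_I\big(\tfrac12w'^2+P(w)\big)\,du\le0. \tag{3.2}$$
Hence $w_*>5D/6$, and $P(w)>P(w_*)$ for $0\le w<w_*$.

On $I$ the function $w$ strictly increases, then rests at $w_*$ (possibly for no time), then strictly decreases. Indeed, between the first and last maximum points the constant $w_*$ is the unique minimiser. If $w$ took a value twice before the first maximum or twice after the last, we could cut out the intervening piece and insert an equally long rest at $w_*$. This would lower the action.

The two passages through $[0,D/2]$ contribute at least
$$2\int_0^{D/2}\sqrt{2P(w)}\,dw=\tfrac43\sqrt\kappa\,D^{3/2}$$
to (3.2). So $w\ge D/2$ for a time at least $\frac43\sqrt{D/\kappa}$.

Where $D/2<w<D$, the Euler–Lagrange equation reads $w''=-6\kappa$. Each monotone passage between $D/2$ and $w_*$ therefore lasts at most $\sqrt{D/(6\kappa)}$. Since $\frac43-\frac2{\sqrt6}>\frac12$, the rest at $w_*$ lasts longer than $\tau:=\frac12\sqrt{D/\kappa}$. The same equation then forces $w_*=D$. We may take
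$$E=\{(u,z):\ u\in\tau\mathbb Z\cap[0,1],\ |z|\le R,\ z+q(u)\in D\mathbb Z\}.\qquad∎$$

**Proof of Proposition 3.1.** *The lines.* Let $V_1(u,z)=\sum_iW(u,z_i)$. The coordinates of a minimising path minimise separately. By (3.1) they stay in $[-R,R]$ if $D$ is small. By Lemma 3.2 the graph of each coordinate meets both $E$ and $E+(4,0)$.

For every pair of points from these two finite sets, fix one scalar minimiser joining them. It is affine on $[2,3]$, where $W=0$. Substituting these fixed arcs into a minimiser does not change its action. We obtain a finite set $\mathcal L$ of affine maps such that, for any admissible endpoints, *some* minimiser of $\mathcal A_{V_1}$ agrees on $[2,3]$ with an element of $\mathcal L$.

*The potential.* Distinct elements of $\mathcal L$ agree for at most one value of $u$. Choose $\mathcal T$ avoiding these finitely many values. Choose ρ so that the closed ρ-neighbourhoods of its intervals are disjoint and lie in $(2,3)$, and so that distinct elements of $\mathcal L$ are at least $10\rho$ apart over them.

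Let Σ be the union of the set $\{u\notin(2,3)\}$, the graphs of the $l\in\mathcal L$, and the tubes in (2). Set
$$V_2=\min\{D,\operatorname{dist}(\cdot,\Sigma)\},\qquad V=V_1+V_2 .$$
Properties (1) and (2) are clear. The minimisers chosen above have graphs in Σ, so $\mathcal A_V$ and $\mathcal A_{V_1}$ have the same minima. Hence $e_V(z)\le\delta$ implies
$$\int_0^5V_2(u,z(u))\,du\le\delta. \tag{3.3}$$

*Confinement.* Constants may now depend on $D$, but not on δ or $z$. By (3.1), paths of excess at most $1$ are equicontinuous. So (3.3) forces the graph of $z$ to lie uniformly close to Σ when δ is small.

Fix $T=[\alpha,\beta]\in\mathcal T$. On $[\alpha-\rho/2,\beta+\rho/2]$, the point $z(u)$ is within $3\rho$ of some $l(u)$. By continuity, $l$ does not depend on $u$.

Put $s=\delta^{1/3}$. By (3.3) there are $u_-\in[\alpha-2s,\alpha-s]$ and $u_+\in[\beta+s,\beta+2s]$ with $V_2(u_\pm,z(u_\pm))\le s^2$. For small δ we have $s^2<\min\{D,s\}$. The points of Σ nearest to $(u_\pm,z(u_\pm))$ therefore lie outside the tubes, on the graph of $l$. Thus $|z-l|\le Cs^2$ at $u_\pm$.

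Let $\hat z$ be the affine map agreeing with $z$ at $u_\pm$. Then $|\hat z-l|\le Cs^2$ on $[u_-,u_+]$. So $V(u,\hat z(u))$ vanishes on $T$ and is at most $Cs^2$ on the rest of $[u_-,u_+]$, which has length at most $4s$. Replacing $z$ by $\hat z$ on $[u_-,u_+]$ lowers the action by at most δ. Therefore
$$\tfrac12\int_{u_-}^{u_+}|z'-\hat z'|^2=\tfrac12\int_{u_-}^{u_+}\big(|z'|^2-|\hat z'|^2\big)\le\delta+Cs^3\le C'\delta .$$
By Cauchy–Schwarz, $|z-\hat z|\le C\sqrt\delta$ on $T$, and $|z-\hat z|\le C\sqrt{s\delta}=C\delta^{2/3}$ at α and β. This proves (3). ∎

## 4. A stable perturbation of Minkowski space

A subarc of a causal curve is *repairable in $O$* if its endpoints are joined by a timelike curve in $O$.

A *tolerance* for a metric $g$ is a continuous function $\mu\ge0$ whose zero set is a finite union of compact sets $Z_i$, where each $Z_i$ lies in a smooth submanifold that is $g$-spacelike at the points of $Z_i$. Zero-dimensional submanifolds are allowed, and so is an empty zero set.

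Write $x=(x^1,z)$, $u=t+x^1$ and $v=(t-x^1)/2$. Then $\eta=-2\,du\,dv+|dz|^2$.

**Proposition 4.1.** *Let $K\subset\{0\le u\le5\}$ be compact and convex, let $O\supset K$ be open and bounded, and let $\varepsilon>0$. There are a $C^{0,\sigma}$ metric $g_*$ on $\mathbb R^n$ and a tolerance μ for $g_*$ with the following properties.*

1. *$\|g_*-\eta\|_\omega<\varepsilon$. Outside a compact subset of $O$, $g_*=\eta$ and μ is a positive constant.*
2. *Let $g$ be continuous with $|g-g_*|\le\mu$ on $O$. Every $g$-causal curve in $K$ from $\{u=0\}$ to $\{u=5\}$ has finitely many non-overlapping subarcs, repairable in $O$ for $g$, whose increments of $u$ sum to at least $\frac12$.*

*Proof.* Fix a compact neighbourhood $K'\subset O$ of $K$ and a smooth cutoff ψ, supported in $O$, with $\psi=1$ on $K'$. Choose $R$ with $|z_i|\le R-1$ on $K$.

We choose three small parameters in the order $D$, $r$, $c$. They are always taken small enough that all metrics below satisfy (2.1). Given $D$, take the objects of Proposition 3.1. Put
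$$C_0=5C_1,\qquad a=\sigma(r),\qquad d(y)=\operatorname{dist}(y,r\mathbb Z).$$

**Step 1: the metric.** For $T=[\alpha,\beta]\in\mathcal T$ let
$$k=\frac1{\beta-\alpha}\int_0^r\frac{dy}{\sigma(d(y))}.$$
Since σ is not Osgood, $k$ is finite and tends to $0$ with $r$. Assume $k\le\frac14$ and $a\le1$. Define $Y:T\to[0,r]$ and $m=m_T$ by
$$\int_{Y(u)}^r\frac{dy}{\sigma(d(y))}=k(u-\alpha),\qquad m(u)=\sigma(d(Y(u))).$$
Then $Y(\alpha)=r$, $Y(\beta)=0$ and $Y'=-km$. Also $0<m\le a$ on $(\alpha,\beta)$, and $m(\alpha)=m(\beta)=0$. For $u\in T$ set
$$f(u,y)=f_T(u,y)=\tfrac14m(u)-\sigma\big(\min\{d(y),\,u-\alpha,\,\beta-u\}\big).$$
Extend $m$ and $f$ by zero for $u\notin T$. Then $|f|\le a$ and $[f]_\sigma\le2$. Since $|Y'|\le1$, we have $d(Y(u))\le\min\{u-\alpha,\beta-u\}$. Hence, for $j\in\mathbb Z$ and $u\in T$,
$$f(u,jr)=\tfrac14m(u),\qquad f(u,Y(u)+jr)=-\tfrac34m(u). \tag{4.1}$$

For $l\in\mathcal L$ with slope $b$, introduce the coordinates
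$$\zeta_l=z-l(u),\qquad y_l=v-b\cdot z+\tfrac12|b|^2u .$$
In them $\eta=-2\,du\,dy_l+|d\zeta_l|^2$. Let $0\le\chi\le1$ be smooth, with $\chi(\zeta)=1$ for $|\zeta|\le\rho$ and $\chi(\zeta)=0$ for $|\zeta|\ge2\rho$. Define
$$g_*=\eta+2F\,du^2,\qquad F=\psi\Big(V(u,z)+\sum_{T,l}\chi(\zeta_l)\,f_T(u,y_l)\Big).$$
By (2.2), $\|\psi V\|_\omega\to0$ as $D\to0$. For fixed $D$, the rest of $F$ tends to $0$ in the same norm as $r\to0$. So we can arrange $\|g_*-\eta\|_\omega<\varepsilon$.

On $K'$ we have $|F-V|\le a$. On $\mathcal R_{T,l}=K'\cap\{u\in T,\ |\zeta_l|\le\rho\}$ we have, dropping indices,
$$g_*=-2\,du\,dy+|d\zeta|^2+2f(u,y)\,du^2 . \tag{4.2}$$

**Step 2: a dichotomy.** *If $c$ is small and $|g-g_*|\le c$ on $O$, every $g$-causal curve γ in $K$ from $\{u=0\}$ to $\{u=5\}$ satisfies one of the following.*

- (A) *γ is repairable in $O$.*
- (B) *For each $T\in\mathcal T$ there is $l\in\mathcal L$ such that, on γ, $|\zeta_l|<\rho$ wherever $u\in T$, and $|\zeta_l|<C_0a^{2/3}$ wherever $u\in\partial T$.*

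First let $g=g_*$. Along γ we have $\dot u\ge0$, $\dot v-F\dot u\ge0$ and $|\dot z|^2\le2\dot u(\dot v-F\dot u)$. By Cauchy–Schwarz, every subarc satisfies
$$|\Delta z|^2\le2\,\Delta u\int(\dot v-F\dot u).$$
Thus $z$ is a function of $u$ along γ. Summing $|\Delta z|^2/(2\Delta u)$ over partitions shows that this function is in $H^1$, with $\frac12\int|z'|^2du\le\int_\gamma(\dot v-F\dot u)$. Writing $\Delta v$ for the total increment of $v$, we obtain
$$\mathcal A_V(z)\le\Delta v+5a .$$
Let $\mathcal A_{\min}$ be the minimal action for the endpoints of $z$.

If $\Delta v\le\mathcal A_{\min}+5a$, then $e_V(z)\le10a$. For small $r$, Proposition 3.1(3) gives (B), since $10^{2/3}<5$.

Otherwise choose a smooth path $\tilde z$ with the same endpoints, with $\mathcal A_V(\tilde z)<\Delta v-5a$ and $e_V(\tilde z)\le D$. Starting from the initial value of $v$ on γ, define $\tilde v$ by
$$\tilde v'=\tfrac12|\tilde z'|^2+V(u,\tilde z)+\tfrac15\big(\Delta v-\mathcal A_V(\tilde z)\big).$$
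The $C^1$ curve $(u,\tilde v,\tilde z)$ joins the endpoints of γ. By (3.1), $\tilde z'$ differs from a bounded constant by $O(\sqrt D)$ in $L^2$. So $\tilde v'$ differs from a constant by $O(\sqrt D)$ in $L^1$. The implied constants depend only on $K$.

The curve is therefore within $O(\sqrt D)$ of its chord, which lies in $K$. For small $D$ it lies in $K'$. There $\tilde v'>\frac12|\tilde z'|^2+F$, so it is everywhere timelike. This gives (A).

Now suppose that no $c>0$ works. Then there are $g_j\to g_*$ and $g_j$-causal curves $\gamma_j$ violating both (A) and (B). By (LC) we may assume that they converge to a $g_*$-causal curve γ of the same kind.

If γ satisfies (B), so does $\gamma_j$ for large $j$, since (B) consists of strict inequalities on compact sets. Otherwise the endpoints of γ are joined in $O$ by an everywhere $g_*$-timelike $C^1$ curve. Adding a small affine function to this curve gives a $g_j$-timelike curve in $O$ between the endpoints of $\gamma_j$. Either case is a contradiction.

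**Step 3: the tolerance.** Consider the compact sets
$$H_{T,l}=\mathcal R_{T,l}\cap\big(\{y_l\in r\mathbb Z\}\cup\{y_l-Y(u)\in r\mathbb Z\}\big).$$
For $c<\min\{1,\operatorname{dist}(K',\partial O)\}$ put
$$\mu=c\,\min\Big\{c,\ \min_{T,l}\big(m_T(u)+\operatorname{dist}(\cdot,H_{T,l})\big)\Big\}.$$
Then $\mu\le c$ everywhere, $\mu\le c\,m_T$ on $H_{T,l}$, and $\mu=c^2$ outside a compact subset of $O$.

The zero set of μ is the union of the finitely many nonempty sets $\mathcal R_{T,l}\cap\{u=u_0,\ y_l=jr\}$, with $u_0\in\partial T$ and $j\in\mathbb Z$. These lie in affine subspaces that are spacelike by (4.2). So μ is a tolerance, and (1) holds.

Let $|g-g_*|\le\mu$ on $O$, and let γ be as in (2). In case (A) we are done, so assume (B).

Fix $T=[\alpha,\beta]$ and the corresponding $l$, and work in the coordinates $(u,y,\zeta)$. Take a subarc of γ from $p_0=(\alpha,y_0,\zeta_0)$ to $p_1=(\beta,y_1,\zeta_1)$ with $\alpha<u<\beta$ at its interior points. It lies in $\mathcal R_{T,l}$. Subarcs belonging to different $T$ are disjoint, so it suffices to show that this one is repairable. After shifting $y$ by a multiple of $r$, we may assume $0<y_0\le r$.

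**Step 4: $y_1\ge0$.** At points of $\mathcal R_{T,l}$ with $y=0$ and $\alpha<u<\beta$, equations (4.1) and (4.2) give
$$g_*^{-1}(dy,dy)=-2f=-m/2 .$$
There $|g-g_*|\le cm$, so $g^{-1}(dy,dy)<0$ if $c$ is small. Also $dy(\partial_t)=\frac12(1+|b|^2)>0$. Hence $y$ strictly increases along $g$-causal curves near each such point. Our subarc starts with $y>0$, so it cannot reach $y=0$ for the first time at an interior point. Thus $y_1\ge0$.

**Step 5: a timelike curve from $p_0$ to $p_1$.** Put
$$\Lambda=\max\Big\{3a,\ \frac{y_1-y_0}{\beta-\alpha}\Big\},\qquad A_0(u)=y_0+\Lambda(u-\alpha),\qquad A_1(u)=y_1-\Lambda(\beta-u).$$
For $u\in T$ define $\tilde\gamma(u)=(u,\tilde y(u),\tilde\zeta(u))$ by
$$\tilde y=\max\{\min\{A_0,Y\},A_1\},\qquad\tilde\zeta=\zeta_1+(\zeta_0-\zeta_1)\,Y/r .$$
Since $A_1\le A_0$, $y_0\le r$ and $y_1\ge0$, this Lipschitz curve joins $p_0$ to $p_1$.

Both $\tilde y$ and the affine interpolant of $y_0,y_1$ lie between $A_1$ and $A_0$, and $A_0-A_1\le3a+r$. Moreover $|\zeta_0-\zeta_1|\le2C_0a^{2/3}$ and $|\tilde\zeta|<\rho$. So, as $r\to0$, $\tilde\gamma$ becomes uniformly close to the chord $[p_0,p_1]\subset K$. For small $r$ it therefore lies in $\mathcal R_{T,l}$.

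Using $|Y'|\le m\le a\le r^{9/10}$, we get for small $r$
$$\tfrac12|\tilde\zeta'|^2\le2C_0^2\,a^{4/3}r^{-2}m^2\le2C_0^2\,r^{1/10}\,m\le\tfrac14m .$$
By (4.2),
$$g_*(\tilde\gamma',\tilde\gamma')=-2\big(\tilde y'-\tfrac12|\tilde\zeta'|^2-f\big).$$
At almost every $u$, one of two cases occurs.

- We have $\tilde y=Y$ and $\tilde y'=Y'\ge-m/4$. By (4.1), $g_*(\tilde\gamma',\tilde\gamma')\le-m/2$. The point lies in $H_{T,l}$, so $|g-g_*|\le cm$.
- We have $\tilde y'=\Lambda\ge3a$. Then $g_*(\tilde\gamma',\tilde\gamma')\le-2a$, while $|g-g_*|\le c$.

The velocity $\tilde\gamma'$ is bounded independently of γ and $c$. So for small $c$ the curve $\tilde\gamma$ is $g$-timelike almost everywhere. It is future-directed for $g_*$ because $u$ increases. Hence $t$ increases along it, and it is future-directed for $g$ as well. ∎

We now remove the preferred null direction.

**Proposition 4.2.** *Let $g_c$ be a constant metric with $|g_c-\eta|<\frac12$. Let $K\subset\{t_0\le t\le t_0+\lambda\}$ be compact and convex, let $O\supset K$ be open and bounded, and let $\varepsilon>0$. There are a $C^{0,\sigma}$ metric $g_*$ and a tolerance μ for it with the following properties.*

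1. *$\|g_*-g_c\|_\omega<\varepsilon$. Outside a compact subset of $O$, $g_*=g_c$ and μ is a positive constant.*
2. *Let $g$ be continuous with $|g-g_*|\le\mu$ on $O$. Every $g$-causal curve in $K$ of duration λ has finitely many non-overlapping subarcs, repairable in $O$, of total duration at least $\lambda/540$.*

*Proof.* Make an affine change of coordinates sending $t$ to $(t-t_0)/\lambda$, and rescale the metric by a constant. We may then assume $g_c=\eta$, $t_0=0$ and $\lambda=1$. Such changes multiply the norms by fixed factors only.

Let $\bar u=t-x^1$ and $S_j=[\frac{2j}{18},\frac{2j+1}{18}]$ for $j\in\mathbb Z$. The nonempty sets among
$$K\cap\{t\le\tfrac13,\ u\in S_j\},\qquad K\cap\{t\ge\tfrac23,\ \bar u\in S_j\}$$
are finitely many disjoint compact convex sets. Choose disjoint neighbourhoods of them in $O$.

Apply Proposition 4.1 to each of these sets, after a translation, the boost $(u,v)\mapsto(90u,v/90)$ and, for the second family, the reflection $x^1\mapsto-x^1$. Add the perturbations, and let μ be a small multiple of the minimum of the tolerances. We take everything so small that, for the metrics $g$ in (2), causal vectors have speed at most $1.01$ and vectors of speed at most $0.95$ are timelike.

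Suppose $u$ increases by at least $\frac16$ along the curve during $0\le t\le\frac13$. Then the curve crosses some strip $\{u\in S_j\}$ during that time. We obtain repairable subarcs with total $u$-increment at least $\frac1{180}$. Since $|\dot u|\le3$, their total duration is at least $\frac1{540}$. The same argument applies if $\bar u$ increases by at least $\frac16$ during $\frac23\le t\le1$.

In the remaining case, let $d_1,d_2,d_3$ be the spatial displacements during the three thirds of $[0,1]$. The first component of $d_1$ is less than $-\frac16$, and that of $d_3$ exceeds $\frac16$. By the parallelogram law,
$$|d_1+d_2+d_3|\le\sqrt{4(1.01/3)^2-1/9}+1.01/3<0.95 .$$
So the chord is timelike, and the whole curve is repairable. ∎

## 5. Proof of Theorem 1

Put $\theta=1/(2160\,n)$.

**Lemma 5.1.** *Let $g$ be a $C^{0,\sigma}$ metric on $M$ and μ a tolerance for $g$. Let $Q$ be a closed coordinate cube on which $|g-\eta|<\frac12$, and let $\varepsilon>0$. There are a $C^{0,\sigma}$ metric $g'$ and a tolerance $\mu'$ for $g'$ with the following properties.*

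1. *$g'-g$ is supported in the interior $Q^\circ$, and $\|g'-g\|_{\omega,Q}<\varepsilon$. Also $|g'-g|\le\mu/2$ and $\mu'\le\mu/2$.*
2. *Let $\tilde g$ be continuous with $|\tilde g-g'|\le\mu'$. Let γ be a $\tilde g$-causal curve in $Q$, of duration $\ell$, at distance at least ε from $\partial Q$. Then γ has finitely many non-overlapping subarcs, repairable in $Q^\circ$, each of duration at most ε and of total duration at least $2\theta\ell-\varepsilon$.*

*Proof.* **Avoiding the zero set.** Let $Z=Q\cap\{\mu=0\}$. We claim there is $\nu>0$ such that, whenever $|\tilde g-g|\le\nu$ on $Q$, the metric $\tilde g$ satisfies (2.1) and every $\tilde g$-causal curve in $Q$ spends time at most $\varepsilon/2$ within distance ν of $Z$.

If not, (LC) gives a $g$-causal curve that spends time at least $\varepsilon/2$ in every neighbourhood of $Z$, hence in $Z$. It then lies in one of the pieces $Z_i$ for a set of times of positive measure. At almost all of these times its velocity is tangent to the submanifold containing $Z_i$. Such a velocity is spacelike, a contradiction.

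**Boxes.** For small $\lambda>0$ and $j\in\mathbb Z$, let $G_j=10n\lambda\,(j+n\mathbb Z)\subset\mathbb R$. The *boxes of layer $j$* are the components of
$$\{2j\lambda\le t\le(2j+1)\lambda,\ \operatorname{dist}(x^i,G_j)\ge\lambda\text{ for }i=1,\dots,n-1\}.$$
The boxes are compact and convex, have diameter $O(\lambda)$, and are at least λ apart.

Follow a curve of speed at most $2$ through $n$ consecutive layers. At the start, each of its $n-1$ spatial coordinates is at distance less than $5n\lambda$ from at most one of the $n$ grids. So for some layer all these distances are at least $5n\lambda$. The curve moves by at most $4n\lambda$, so it crosses a box of that layer from bottom to top. A curve of duration $\ell$ therefore spends time at least $\ell/(2n)-2\lambda$ in complete crossings of boxes.

Retain the finitely many boxes in $Q$ that are at distance at least $\varepsilon/2$ from $\partial Q$ and at least $\nu/2$ from $Z$. Let $|\tilde g-g|\le\nu$, and let γ be a $\tilde g$-causal curve as in (2). For small λ, any discarded box that γ crosses lies within distance ν of $Z$. Taking also $\lambda\le\varepsilon/4$, we find that γ spends time at least
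$$\frac{\ell}{2n}-\varepsilon \tag{5.1}$$
in complete crossings of retained boxes.

**Flattening.** For each retained box $B$ choose $p_B\in B$, and let $O_B$ be the open $\lambda/4$-neighbourhood of $B$. Choose a cutoff $0\le\chi_B\le1$ that equals $1$ on $O_B$, is supported in the $\lambda/3$-neighbourhood of $B$, and has $\operatorname{Lip}\chi_B\le C/\lambda$. For small λ, all these supports lie in a fixed compact subset of $Q^\circ\setminus Z$. On that set μ has a positive lower bound. Put
$$g^\flat=g+\sum_B\chi_B\,\big(g(p_B)-g\big).$$
On the support of $\chi_B$ we have $|g(p_B)-g|\le C\sigma(\lambda)$. By concavity, $\sigma(\lambda)\min\{1,s/\lambda\}\le\sigma(s)$. Hence $[g^\flat-g]_\sigma$ is bounded independently of λ. By (2.2), $\|g^\flat-g\|_{\omega,Q}\to0$ as $\lambda\to0$. Fix λ so small that
$$\|g^\flat-g\|_{\omega,Q}<\varepsilon/2,\qquad|g^\flat-g|\le\tfrac14\min\{\mu,\nu\}.$$

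**Insertion.** The metric $g^\flat$ is constant on each $O_B$. Apply Proposition 4.2 to $B\subset O_B$, and let $g'$ be $g^\flat$ plus the resulting perturbations. Take these small enough that $\|g'-g\|_{\omega,Q}<\varepsilon$ and $|g'-g|\le\frac12\min\{\mu,\nu\}$.

Extend the resulting tolerances $\mu_B$ to $M$ by their constant values. For small $c>0$ set
$$\mu'=c\min\{\nu,\ \mu,\ \min_B\mu_B\}.$$
This is a tolerance for $g'$, because $g'=g$ on $\{\mu=0\}$. Property (1) holds.

If $|\tilde g-g'|\le\mu'$, then $|\tilde g-g|\le\nu$, and Proposition 4.2(2) applies in every retained box. Together with (5.1), it gives repairable subarcs of total duration at least $\ell/(1080n)-\varepsilon$. Each has duration at most $\lambda\le\varepsilon$. This is (2). ∎

**Construction of $g$.** Choose a locally finite family of closed coordinate cubes $Q_i$ whose interiors cover $M$, such that on each of them $|g_0-\eta|<\frac14$ and $\partial_t$ is future-directed. We may assume that the given neighbourhood is defined by $\|g-g_0\|_{\omega,Q_i}<\varepsilon_i$, with $\varepsilon_i\le\frac14$.

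Let $i(1),i(2),\dots$ take each index infinitely often. Start from $g_0$ and $\mu_0=1$. Obtain $(g_k,\mu_k)$ from $(g_{k-1},\mu_{k-1})$ by applying Lemma 5.1 to $Q_{i(k)}$. Choose its parameter $\varepsilon\le1/k$ so small that
$$\|g_k-g_{k-1}\|_{\omega,Q_i}\le2^{-k-1}\varepsilon_i\quad\text{for all }i.$$
This is possible because only finitely many cubes meet $Q_{i(k)}$.

The $g_k$ converge to a $C^{0,\omega}$ metric $g$ in the given neighbourhood. Moreover
$$|g-g_k|\le\sum_{j\ge k}\mu_j/2\le\mu_k\quad\text{for every }k.$$
So conclusion (2) of every stage applies to $g$. Taking $k$ large with $i(k)=i$ yields the following statement.

> **(∗)** Let γ be a compact $g$-causal curve in $Q_i^\circ$ of duration $\ell$, and let $\delta>0$. Then γ has finitely many non-overlapping subarcs, repairable in $Q_i^\circ$, each of duration at most δ and of total duration at least $\theta\ell$.

**Verification of (T).** After subdividing, we may assume that the given causal curve γ lies in one $Q_i^\circ$. Parametrise it by $t$, let $\ell$ be its duration, and fix a small $\delta>0$.

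Apply (∗) with $\delta/2$, and replace the repairable subarcs by timelike arcs. Apply (∗) with $\delta/4$ to each of the finitely many untouched subarcs, and replace again. Continue with $2^{-j}\delta$ in round $j$. After $j$ rounds, the untouched subarcs have total duration at most $(1-\theta)^j\ell$.

All these curves are graphs of $2$-Lipschitz functions of $t$ with the same endpoints. Round $j$ moves points by at most $4\cdot2^{-j}\delta$. So the curves converge uniformly to a Lipschitz graph within distance $4\delta$ of γ.

The limit agrees with the inserted timelike arcs on countably many non-overlapping intervals of total length $\ell$. Its velocity is therefore future-directed timelike almost everywhere. Since δ is arbitrary, (T) follows. ∎

## 6. Proofs of the corollaries

**Corollary 2.** Part (1) follows at once from (T).

For (2), choose coordinates centred at $p$ in which (2.1) holds. Inside this chart take an open neighbourhood $N\subset U$ of $p$ that is causally convex in $U$. For small $s>0$, the truncated cone $\{|x|\le2t\le2s\}$ lies in $N$. By (LC), the set $J^+(p,N)\cap\{t=s\}$ is compact, and it is nonempty. Let $q$ maximise $x^1$ on it.

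By (1), $q\in I^+(p,U)$. Points obtained from $q$ by slightly increasing $x^1$ lie in $N\setminus J^+(p,N)$. By causal convexity they lie outside $J^+(p,U)$. So $I^+(p,U)$ is not open. Pasts are treated in the same way.

For (3), there is a smooth globally hyperbolic metric $\hat g\succ g_0$ [S, Thm. 4.5]. Shrink the fine neighbourhood so that $g\prec\hat g$. Cauchy hypersurfaces and causally convex sets for $\hat g$ keep these properties for $g$. Hence $g$ is globally hyperbolic and strongly causal, and (2) applies with $U=M$.

Suppose that $q_j\in J^+(p)$ and $q_j\to q\ne p$. The connecting $g$-causal curves eventually lie in a compact causal diamond of $\hat g$, so their background lengths are bounded. A subsequence converges uniformly, and the limit is a $g$-causal curve from $p$ to $q$ by (LC), applied in charts. Thus $I^+(p)\cup\{p\}=J^+(p)$ is closed. The same holds for pasts. ∎

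**Corollary 4.** The implication (a)⇒(b) is Theorem 3. Next, (b)⇒(c) holds because $I^+=\check I^+$ in causally plain spacetimes [GKSS, Thm. 2.15, Cor. 2.16]. The implication (c)⇒(d) is trivial. If (a) fails, Corollary 2(3) applied to Minkowski space shows that (d) fails. ∎

## References

[AGKS] S. B. Alexander, M. Graf, M. Kunzinger, C. Sämann, *Generalized cones as Lorentzian length spaces: causality, curvature, and singularity theorems*, Comm. Anal. Geom. 31 (2023).

[CG] P. T. Chruściel, J. D. E. Grant, *On Lorentzian causality with continuous metrics*, Class. Quantum Grav. 29 (2012), 145001.

[CK] R. Colombo, A. Kumar, *Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields*, arXiv:2601.12096.

[E] L. P. Eisenhart, *Dynamical trajectories and geodesics*, Ann. of Math. 30 (1928/29), 591–606.

[GKSS] J. D. E. Grant, M. Kunzinger, C. Sämann, R. Steinbauer, *The future is not always open*, Lett. Math. Phys. 110 (2020), 83–103; arXiv:1901.07996.

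[GS] L. García-Heveling, E. Soultanis, *Causal bubbles in globally hyperbolic spacetimes*, arXiv:2207.01392.

[H] P. Hartman, *A differential equation with non-unique solutions*, Amer. Math. Monthly 70 (1963), 255–259.

[KRSV] M. Kunzinger, M. Reintjes, R. Steinbauer, I. Vega-González, *The Hawking singularity theorem for Hölder continuous metrics with $L^p$-bounded curvature*, arXiv:2604.27023.

[L] M. Lavrentieff, *Sur une équation différentielle du premier ordre*, Math. Z. 23 (1925), 197–209.

[M] E. Minguzzi, *Causality theory for closed cone structures with applications*, Rev. Math. Phys. 31 (2019), 1930001.

[S] C. Sämann, *Global hyperbolicity for spacetimes with continuous metrics*, Ann. Henri Poincaré 17 (2016), 1429–1455.
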